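\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Enflo's inequality and symmetrisation for dependent random variables,
with applications to the Ising model and uniform laws of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a symmetrisation inequality for vector-valued functions of dependent
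random variables. It implies that Enflo's inequality, the dimension-free
Poincar\'e inequality for normed spaces of Rademacher type $p$, holds for binary
systems under the Dobrushin condition. For type $2$, it holds for all
ferromagnetic systems with a uniform spectral gap, and so for the Ising model at
every temperature above the critical one. We also show that the Dobrushin
condition, on an arbitrary state space, implies uniform laws of large numbers. For
Vapnik--Chervonenkis classes the rate is the same as under independence when the
condition holds in the $\ell_1$ or $\ell_2$ norm. The proofs start from the
exchangeable pair method of Chatterjee (2005) and Paulin (2014). The new step is
that resampling a random half of the coordinates turns Stein's identity into a sum
with independent random signs.
\end{abstract}

\section{Introduction}
Symmetrisation, the replacement of a sum of independent random vectors by a sum
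with random signs, is a basic tool of probability in Banach spaces and of empirical
process theory (see \cite{VC}, \cite{GZ}, and the book \cite{BLM}). Its nonlinear
counterpart is much more recent. Enflo \cite{Enflo} asked whether every space of
Rademacher type $p$ satisfies a dimension-free Poincar\'e inequality for arbitrary
functions of independent signs. The Gaussian analogue is due to Pisier
\cite{Pisier}, and the question was answered affirmatively by Ivanisvili, van
Handel and Volberg \cite{IVV}.

These arguments exchange coordinates with those of an independent copy, which
changes the law as soon as the coordinates interact. For real-valued functions the
difficulty has been overcome, and there is a well developed theory of concentration
under the \emph{Dobrushin condition} (see \cite{Kulske}, \cite{Cth},
\cite{Paulin}). In this paper we consider two problems that this scalar theory
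leaves open.

The first is whether Enflo's inequality holds for interacting systems, such as the
Ising model at high temperature. It is known for biased product measures
\cite{Gordin}, and there are results for special target spaces. Martingale methods
apply in uniformly smooth spaces \cite{Pinelis}, matrices are treated in
\cite{PMT}, and for $L_q$ with $2\le q<\infty$ a scalar spectral gap can be
transferred by extrapolation (\cite{Matousek}, \cite{Naor}). These methods do not
reach a general space of type $2$, which need not even be reflexive.

The second is whether the Dobrushin condition implies uniform convergence of
empirical averages. Dagan, Daskalakis, Dikkala and Jayanti \cite{DDDJ} showed,
using sample compression, that classes of finite Vapnik--Chervonenkis (VC) dimension
can be learnt under this condition, up to logarithmic factors. They obtained
uniform convergence only under a stronger hypothesis, on the so-called
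log-influences, which controls ratios of probabilities and excludes hard
constraints. To our knowledge, both problems have remained open.

Our main contribution is an affirmative answer to both. We prove Enflo's inequality
for binary systems under the Dobrushin condition. For type $2$ we prove it for all
ferromagnetic systems whose conditional measures have a uniform spectral gap, which
covers the whole high temperature phase of the Ising model. On arbitrary state
spaces, we bound the supremum of an empirical process by a constant times the
worst-case Rademacher complexity, if the Dobrushin condition holds in the $\ell_1$
or $\ell_2$ norm. Up to a logarithmic factor, we also bound it by the Rademacher
complexity of the sample itself, and this needs the condition in just one $\ell_r$
norm, for instance the $\ell_\infty$ norm used in \cite{DDDJ}.

Our approach comes from Stein's method of exchangeable pairs, as used in
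\cite{Cth} and \cite{Paulin}. There, a centred function is written as the
conditional expectation of an antisymmetric function built from the Glauber
dynamics. The antisymmetric function is then estimated by a matrix recursion for
the disagreements between two copies of the dynamics. In \cite{Paulin} this
recursion also carries gradients that depend on the configuration, which leads to
Talagrand's convex distance inequality. We keep this scheme, but where those papers
multiply Stein's identity by an exponential, we take its conditional expectation
given a random half of the coordinates. The idea of creating random multipliers by
resampling a random set of coordinates is from \cite{IVV}, where it relies on the
explicit form of the heat kernel on the cube.

The paper is organised as follows. Section \ref{SecPrelim} contains the
definitions, and Section \ref{SecResults} the main results. In Section
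\ref{SecApp} we treat the Ising model, VC classes, and hard spheres. Section
\ref{SecLemmas} collects the estimates that we need, and the main results are
proved in Section \ref{SecProofs}.

\section{Preliminaries}\label{SecPrelim}
Let $X=(X_1,\ldots,X_n)$ have law $\mu$ on a product
$\Lambda=\Lambda_1\times\cdots\times\Lambda_n$ of Polish spaces, and write
$[n]=\{1,\ldots,n\}$. We fix versions $\mu_j(\cdot|x_{-j})$, defined for every $x$,
of the conditional law of $X_j$ given the other coordinates. Let $X^{(j)}$ be the
vector obtained from $X$ by redrawing $X_j$ from this law, so that $(X,X^{(j)})$ is
an exchangeable pair. By $\eps_1,\eps_2,\ldots$ we denote independent uniform
signs, independent of $X$.

Our functions take values in a real normed space $(\BB,\|\cdot\|)$. We take it to
be finite dimensional, but no constant will depend on the dimension. For a random
vector $Y$, we put $\|Y\|_{L^p}:=(\E\|Y\|^p)^{1/p}$.

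For $S\subset[n]$, let $E_S$ be the conditional expectation given
$(X_i)_{i\notin S}$. Thus $E_\emptyset F=F$ and $E_{[n]}F=\E F(X)$. We write $E_j$
for integration of the $j$th coordinate against $\mu_j(\cdot|x_{-j})$, and set
\[
D_j:=I-E_j,\qquad L_S:=-\sum_{j\in S}D_j,\qquad P_t^S:=e^{tL_S}.
\]
The semigroup $P^S_t$ is the Glauber dynamics in $S$, with the other coordinates
frozen. We will use bounded solutions $G_S$ of the \emph{Poisson equation}
\begin{equation}\label{Poisson}
\sum_{j\in S}D_jG_S=F-E_SF\qquad\mu\text{-almost surely}.
\end{equation}
In all of our cases $P_t^SF$ converges to $E_SF$ uniformly and exponentially fast,
and we take
\begin{equation}\label{Green}
G_S:=\int_0^\infty\big(P^S_tF-E_SF\big)\,dt.
\end{equation}
Up to normalisation, $G_{[n]}(x)-G_{[n]}(y)$ is the antisymmetric function of
\cite{Cth} and \cite{Paulin}.

We will measure dependence in two ways.

\begin{definition}
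A non-negative $n\times n$ matrix $A=(a_{ij})$ with zero diagonal is a
\emph{Dobrushin interdependence matrix} for $X$ if the total variation distance
between $\mu_i(\cdot|x_{-i})$ and $\mu_i(\cdot|y_{-i})$ is at most $a_{ij}$
whenever $x$ and $y$ differ only in coordinate $j$. We write $\|A\|_r$ for its
operator norm on $\ell_r$, so $\|A\|_1$ is the largest column sum and
$\|A\|_\infty$ the largest row sum. If its spectral radius is less than one, we put
$\Gamma:=(I-A)^{-1}=\sum_{k\ge0}A^k$.
\end{definition}

\begin{definition}
A strictly positive measure $\mu$ on $\{0,1\}^n$ is \emph{ferromagnetic} if
$\mu(x\vee y)\mu(x\wedge y)\ge\mu(x)\mu(y)$ for all $x,y$. Its \emph{uniform
spectral gap} $\lambda_*(\mu)$ is the largest $\lambda$ such that
\[
\lambda\,\E(\varphi-E_S\varphi)^2\le\sum_{j\in S}\E(D_j\varphi)^2
\]
for all $S\subset[n]$ and all real functions $\varphi$. Equivalently, it is the
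smallest spectral gap of the Glauber dynamics over all ways of freezing some of the
coordinates.
\end{definition}

The next two definitions describe the target space and the function.

\begin{definition}
For $1\le p\le2$, the \emph{type $p$ constant} $T_p$ of $\BB$ is the smallest
number such that $\E\|\sum_j\eps_jv_j\|^p\le T_p^p\sum_j\|v_j\|^p$ for all finite
sequences in $\BB$.
\end{definition}

\begin{definition}
Let $K\subset\BB$ be compact, convex and symmetric, and let $c\in\R_+^n$. A
measurable function $F:\Lambda\to\BB$ has \emph{$K$-differences bounded by $c$} if
$F(x)-F(y)\in c_jK$ whenever $x$ and $y$ differ only in coordinate $j$. We put
\[
r_n(K):=\sup_{v_1,\ldots,v_n\in K}\E\Big\|\sum_{j=1}^n\eps_jv_j\Big\|.
\]
\end{definition}

\section{Main results}\label{SecResults}
We first state the general symmetrisation inequality, and then its consequences for
nonlinear functions and for empirical processes.

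\subsection{A symmetrisation inequality}
The following result makes no assumption on the dependence, beyond the solvability
of the Poisson equation.

\begin{theorem}\label{thmsym}
Let $F:\Lambda\to\BB$ be bounded and measurable, and suppose that \eqref{Poisson}
has a bounded solution $G_S$ for every $S\subset[n]$. For $l\ge0$, let $S_l$
contain each index independently with probability $2^{-l}$, independently of $X$
and of the signs. Then for $1\le p<\infty$,
\begin{equation}\label{symeq}
\|F(X)-\E F(X)\|_{L^p}\le\sum_{l=0}^\infty
\Big\|\sum_{j\in S_l}\eps_j\,D_jG_{S_l}(X)\Big\|_{L^p}.
\end{equation}
\end{theorem}

\subsection{Enflo's inequality for dependent random variables}
For binary systems, the right hand side of \eqref{symeq} can be bounded by the
average gradient of $F$.

\begin{theorem}\label{thmEnflo}
Let $\mu$ be a strictly positive probability measure on $\{0,1\}^n$. Suppose that
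one of the following holds.
\begin{enumerate}
\item $X$ has a Dobrushin interdependence matrix with $\|A\|_1<1$, while
$\lambda=1-\|A\|_1$ and $1\le p\le2$.
\item $\mu$ is ferromagnetic, $\lambda=\lambda_*(\mu)$, and $p=2$.
\end{enumerate}
Then for every normed space $\BB$ and every $F:\{0,1\}^n\to\BB$,
\begin{equation}\label{Enfloeq}
\|F(X)-\E F(X)\|_{L^p}\le\frac{4T_p}{\lambda}
\bigg(\sum_{j=1}^n\E\big\|F(X)-F(X^{(j)})\big\|^p\bigg)^{1/p}.
\end{equation}
\end{theorem}

\begin{remark}
For the uniform measure, $A=0$, and \eqref{Enfloeq} is the solution of Enflo's
problem in \cite{IVV}, with a different constant. Part 2 says that for
ferromagnets, the scalar Poincar\'e inequalities for the conditional measures imply
the Poincar\'e inequality in every space of type $2$.
\end{remark}

On general state spaces we obtain a bounded differences inequality. Its first part
requires nothing of the norm.

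\begin{theorem}\label{thmbd}
Let $A$ be a Dobrushin interdependence matrix for $X$ with spectral radius less
than one. Suppose that $F$ has $K$-differences bounded by $c$, and let
$b:=\Gamma^{\top}c$.
\begin{enumerate}
\item We have $\E\|F(X)-\E F(X)\|\le10\,\|b\|_2\,r_n(K)/\sqrt n$.
\item If $K$ is the unit ball of $\BB$, then
$\|F(X)-\E F(X)\|_{L^p}\le4T_p\|b\|_p$ for $1\le p\le2$.
\end{enumerate}
\end{theorem}

\subsection{Empirical processes}
Suppose that every $\Lambda_i$ equals $\X$, and let $\F$ be a countable, uniformly
bounded class of measurable real functions on $\X$. We compare the expected uniform
deviation
\[
Z:=\E\sup_{f\in\F}\Big|\sum_{i=1}^n\big(f(X_i)-\E f(X_i)\big)\Big|
\]
with the Rademacher complexity of the sample, and with its worst-case version,
\[
R:=\E\sup_{f\in\F}\Big|\sum_{i=1}^n\eps_if(X_i)\Big|,\qquad
R^*:=\sup_{x\in\X^n}\E\sup_{f\in\F}\Big|\sum_{i=1}^n\eps_if(x_i)\Big|.
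\]

\begin{theorem}\label{thmemp}
Let $A$ be a Dobrushin interdependence matrix for $X$, and suppose that
$\alpha:=\|A\|_r<1$ for some $1\le r\le\infty$.
\begin{enumerate}
\item If $r\le2$, then
\[
Z\le\frac{20}{1-\alpha}\,R^*.
\]
\item Let $W:=R^*$ if $r\le2$, and $W:=n\sup_{f\in\F}\|f\|_\infty$ otherwise. Then
\begin{equation}\label{logeq}
Z\le\frac{2}{1-\alpha}\,R\log_2\frac{40W}{R},
\end{equation}
where the right hand side is read as $0$ if $R=0$.
\end{enumerate}
\end{theorem}

Note that $R\le W$, and that $t\log_2(40W/t)$ increases with $W$ and with
$t\in(0,W]$. So $R$ and $W$ may be replaced in \eqref{logeq} by any upper bounds
$R'\le W'$.

\begin{remark}
Concentration for each fixed $f$ does not imply a result of this kind. Choose a
uniformly random line in $\mathbb F_q^2$, and let $X_1,\ldots,X_n$ be independent
uniform points on it. The average of $f:\mathbb F_q^2\to[0,1]$ over the line has
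variance at most $1/(q+1)$. Hence for $q$ large in terms of $n$, each sum
$\sum_if(X_i)$ satisfies Hoeffding's bound up to a negligible error. But for the
indicators of lines, a class of VC dimension $2$, we have $Z\ge n(1-1/q)$.
\end{remark}

\section{Applications}\label{SecApp}
In this section we apply the results to the Ising model, to learning from dependent
data, and to hard spheres.

\subsection{The Ising model}
Write $\sigma_i=2X_i-1$, and let $\mu$ be proportional to
$\exp(\sum_{i<j}\beta_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i)$, with
$\beta_{ji}=\beta_{ij}$. One can take $a_{ij}=\tanh|\beta_{ij}|$. So if
$\max_j\sum_{i\ne j}\tanh|\beta_{ij}|<1$, then \eqref{Enfloeq} holds for all
$1\le p\le2$, for couplings of either sign and arbitrary external fields.

For ferromagnetic couplings and $p=2$, we can go up to the phase transition.
Suppose that $\beta_{ij}=\beta\ge0$ on the edges of a graph of maximum degree
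$\Delta$, that $\beta_{ij}=0$ otherwise, and that $|h_i|\le h$. Let
$\chi:=\max_i\sum_j\E_0(\sigma_i\sigma_j)$ be the susceptibility of the same model
at zero field.

\begin{corollary}\label{corIsing}
There is a constant $C$, depending only on $\beta$, $\Delta$, $h$ and an upper
bound on $\chi$, such that for every normed space $\BB$ and every
$F:\{0,1\}^n\to\BB$,
\[
\E\|F(X)-\E F(X)\|^2\le C\,T_2^2\sum_{j=1}^n\E\big\|F(X)-F(X^{(j)})\big\|^2.
\]
\end{corollary}

\begin{proof}
The measure is ferromagnetic, so by Theorem \ref{thmEnflo} it suffices to bound
$\lambda_*(\mu)$ from below. Freezing some spins gives an Ising model on an induced
subgraph, with fields bounded by $h+\beta\Delta$. By Griffiths' inequality, its
zero-field susceptibility is at most $\chi$ at every inverse temperature up to
$\beta$. Theorem 1.1 of \cite{BD} gives a logarithmic Sobolev inequality for such a
model, with respect to the Dirichlet form in which every spin flips at rate one.
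Its constant is uniform in the field, and is bounded in terms of $\beta$, the norm
of the coupling matrix (here at most $\Delta$), and these susceptibilities. This
implies a Poincar\'e inequality for the same form. Finally, the flip rates of the
Glauber dynamics are bounded below in terms of $\beta$, $\Delta$ and $h$.
\end{proof}

\begin{remark}
On finite subsets of $\mathbb Z^m$, $\chi$ is uniformly bounded for every
$\beta<\beta_c$ \cite{ABF}. For $\beta>\beta_c$ and $h=0$, the inequality fails
already for the total magnetisation, so the threshold is sharp. The dependence on
$T_2$ cannot be avoided either. To see this, take $F=\sum_j\sigma_jv_j$ with $j$
ranging over pairwise non-adjacent vertices, and condition on the other spins.
\end{remark}

\subsection{Vapnik--Chervonenkis classes}
Let $\U$ be a countable family of measurable subsets of $\X$, of VC dimension
$1\le d\le n$, and let
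\[
Y:=\sup_{U\in\U}\Big|\frac1n\sum_{i=1}^n\big(\one_U(X_i)-\PP(X_i\in U)\big)\Big|.
\]
Below, $C_0,C_1,\ldots$ denote absolute constants.

\begin{corollary}\label{corVC}
Suppose that $\alpha:=\|A\|_r<1$ for some $1\le r\le\infty$.
\begin{enumerate}
\item If $r\le2$, then $\E Y\le C_1(1-\alpha)^{-1}\sqrt{d/n}$. If $r=2$, then with
probability at least $1-\delta$,
\[
Y\le\frac{C_1}{1-\alpha}\sqrt{\frac dn}+\sqrt{\frac{\log(2/\delta)}{(1-\alpha)n}}.
\]
\item For any $r$, we have $\E Y\le C_1(1-\alpha)^{-1}\sqrt{d/n}\,\log(en/d)$.
\item Suppose that $r\le2$, and that $\frac1n\sum_i\PP(X_i\in U)\le\tau^2$ for all
$U\in\U$, where $0<\tau\le1$. With $\ell:=\log(e/\tau)$,
\[
\E Y\le C_1\bigg(\frac{\tau}{1-\alpha}\sqrt{\frac{d\ell^3}{n}}
+\frac{d\ell^3}{(1-\alpha)^2n}\bigg).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\F$ be the class of indicators, so that $Z=n\E Y$. We use a standard
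consequence of Haussler's packing bound and Dudley's entropy integral (see Chapter
13 of \cite{BLM}). If $0<s\le1$, and every $U\in\U$ contains $x_i$ for at most
$s^2n$ indices $i$, then
\begin{equation}\label{Dudley}
\E\sup_{U\in\U}\Big|\sum_{i=1}^n\eps_i\one_U(x_i)\Big|
\le C_0\,s\sqrt{dn\log(e/s)}.
\end{equation}
In particular, $R\le R^*\le\min(n,C_0\sqrt{dn})$. The bounds on $\E Y$ in Parts 1
and 2 now follow from Theorem \ref{thmemp}. For the tail bound we use Theorem 4.3
of \cite{Cth}. It states that if $\|A\|_2<1$ and a real function $g$ has
differences bounded by $c$, then
$\PP(|g(X)-\E g(X)|\ge t)\le2\exp(-(1-\|A\|_2)t^2/\|c\|_2^2)$. Here $c_j=1/n$.

For Part 3, apply \eqref{Dudley} conditionally on $X$, with $s^2=\min(1,\tau^2+Y)$.
By Jensen's inequality, $R\le W'\bar s$, where $W':=C_0\sqrt{dn\ell}\ge R^*$ and
$\bar s^2:=\min(1,\tau^2+Z/n)$. Since $\bar s\ge\tau$, inequality \eqref{logeq}
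gives
\[
Z\le\frac{2W'\bar s}{1-\alpha}\log_2\frac{40}{\bar s}
\le a\big(\tau+\sqrt{Z/n}\big),\qquad a:=\frac{C_2\sqrt{dn\ell^3}}{1-\alpha}.
\]
Hence $Z\le2a\tau+a^2/n$.
\end{proof}

\begin{remark}
Apply Part 1 to the error sets of a class of binary classifiers, for a sample with
a common marginal law. If $\|A\|_2$ is bounded away from one, then empirical risk
minimisation achieves excess risk $\eta$, with probability $1-\delta$, from
$O((d+\log(1/\delta))/\eta^2)$ samples. This order is optimal already for
independent data. Part 2 gives uniform convergence under exactly the hypothesis
$\|A\|_\infty<1$ of \cite{DDDJ}.
\end{remark}

\subsection{Hard spheres}
Let $X_1,\ldots,X_n$ be uniform points on a flat torus of volume one, conditioned
to be at distance at least $\rho$ from one another. Let $v$ be the volume of a ball
of radius $\rho$, and suppose that $(n-1)v<1/2$. Given the other points, $X_i$ is
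uniform on a set of volume at least $1-(n-1)v$. Moving one of the other points
removes a volume of at most $v$ from this set, and adds at most $v$ to it. So we
can take $a_{ij}=v/(1-(n-1)v)$ for $i\ne j$, and then
$\alpha=\|A\|_2=(n-1)v/(1-(n-1)v)<1$. Each $X_i$ is uniform, by translation
invariance, and Corollary \ref{corVC} yields
\[
\E\sup_{U\in\U}\big|\#\{i:X_i\in U\}-n\operatorname{vol}(U)\big|
\le\frac{C_1\sqrt{dn}}{1-\alpha}.
\]
The log-influences of this model are infinite, so it is not covered by the uniform
convergence theorem of \cite{DDDJ}.

\section{Preliminary results}\label{SecLemmas}
In this section we bound the solution of the Poisson equation, first uniformly and
then in $L^p$. We end with a lemma about Rademacher sums.

\subsection{The Poisson equation under the Dobrushin condition}
The following lemma is a form of Dobrushin's comparison argument (see
\cite{Follmer}). The matrices $M_i$ in its proof are the transposed expectations of
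the random matrices that drive the disagreements in \cite{Paulin}.

\begin{lemma}\label{lemDob}
Suppose that $A$ has spectral radius less than one, that $F$ has $K$-differences
bounded by $c$, and let $b:=\Gamma^\top c$. For every $S\subset[n]$, $P_t^SF$
converges uniformly and exponentially fast to a version of $E_SF$. Moreover,
\begin{enumerate}
\item this version has $K$-differences bounded by $(b_j\one[j\notin S])_{j\in[n]}$;
\item the function \eqref{Green} solves \eqref{Poisson}, and $D_jG_S(x)\in b_jK$
for all $j\in S$ and $x\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the bipolar theorem, it suffices to treat $\varphi=\xi\circ F$, where $\xi$ is a
linear functional with $|\xi|\le1$ on $K$. For a bounded real function $\psi$, let
$\delta_j(\psi)$ be its largest change when only coordinate $j$ is modified. Then
$\delta(\varphi)\le c$, coordinatewise. We have $\delta_i(E_i\psi)=0$, and changing
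first the integrand and then the measure gives
$\delta_j(E_i\psi)\le\delta_j(\psi)+a_{ij}\delta_i(\psi)$ for $j\ne i$. That is,
\[
\delta(E_i\psi)\le M_i\,\delta(\psi),\qquad M_i:=I+(A^\top-I)\Pi_{\{i\}},
\]
where $\Pi_S$ is the projection on the coordinates in $S$. The matrices $M_i$ are
non-negative, so expanding $P_t^S=e^{-t|S|}\exp(t\sum_{i\in S}E_i)$ shows that
\[
\delta(P^S_t\varphi)\le u(t):=\exp\big(t(A^\top-I)\Pi_S\big)c.
\]
The coordinates $(u_j)_{j\in S}$ solve a closed linear system with matrix
$A_S^\top-I$, where $A_S$ is the principal submatrix of $A$ on $S$. Hence they
decay exponentially, and
\begin{equation}\label{intu}
\int_0^\infty u_j(t)\,dt=\sum_{k\ge0}\big((A_S^\top)^kc_S\big)_j\le b_j
\qquad\text{for }j\in S.
\end{equation}
For $j\notin S$ we have $u_j'=\sum_{i\in S}a_{ij}u_i$, and therefore
$u_j(t)\le c_j+(A^\top b)_j=b_j$.

Since $\|L_SP_t^S\varphi\|_\infty\le\sum_{j\in S}u_j(t)$, the function
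$P_t^S\varphi$ converges uniformly and exponentially fast. The limit does not
depend on the coordinates in $S$. Also $\E(\psi P_t^S\varphi)=\E(\psi\varphi)$ for
every bounded $\psi$ that does not depend on these coordinates, so the limit is a
version of $E_S\varphi$. This proves Part 1. Integrating
$\frac{d}{dt}P_t^S\varphi=L_SP_t^S\varphi$ gives \eqref{Poisson}. Finally,
\eqref{intu} gives $|D_j(\xi\circ G_S)|\le\delta_j(\xi\circ G_S)\le b_j$ for
$j\in S$.
\end{proof}

\subsection{A gradient estimate for binary systems}
Let $\mu$ be strictly positive on $\{0,1\}^n$, and put $L=L_{[n]}$ and
$P_t=P_t^{[n]}$. For an edge $e$ of the cube, with lower endpoint $e^-$ and upper
endpoint $e^+$, define
\[
\nabla F(e):=F(e^+)-F(e^-),\qquad w(e):=\frac{\mu(e^-)\mu(e^+)}{\mu(e^-)+\mu(e^+)}.
\]
Then
\begin{equation}\label{edgeform}
\sum_{j=1}^n\E\|F(X)-F(X^{(j)})\|^p=2\sum_ew(e)\|\nabla F(e)\|^p,
\end{equation}
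and $\sum_ew(e)\nabla\varphi(e)^2=-\E(\varphi L\varphi)$ for real $\varphi$.

We need to propagate gradients in $\ell^p(w)$, and not only in the supremum norm.
For this we write their evolution in a reversible form. The construction is a
discrete analogue of the Helffer--Sj\"ostrand representation \cite{HS}. Weights on
the squares of the cube also appear in the Bochner method of \cite{BCDP}.

\begin{lemma}\label{lemedge}
There are matrices $J$ and $N$, indexed by the edges and self-adjoint on
$\ell^2(w)$, with the following properties.
\begin{enumerate}
\item $\nabla LF=(J-I+N)\nabla F$ for every $F$.
\item $J$ has non-negative off-diagonal entries, and its rows sum to zero.
\item $\sum_{e'}|N(e,e')|\le\|A\|_1$ for every edge $e$ and every Dobrushin
interdependence matrix $A$.
\item If $\mu$ is ferromagnetic, then $N$ has non-negative entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\nabla F$. We have $-D_jF(x)=(\mu_j(1|x_{-j})-x_j)\,g(e)$, where $e$ is
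the edge through $x$ in direction $j$. Thus for an edge $e$ in direction $i$, the
term $-D_iF$ contributes $-g(e)$ to $\nabla LF(e)$. Each $j\ne i$ contributes a
term coming from the square that contains $e$ and has directions $i$ and $j$.

Fix such a square. Let $\mu_{ab}$ be the mass of its vertex with $x_i=a$ and
$x_j=b$. Let $e_b$ be its edge in direction $i$ on which $x_j=b$, and $d_a$ its edge
in direction $j$ on which $x_i=a$. Put
\[
\pi_a:=\frac{\mu_{a1}}{\mu_{a0}+\mu_{a1}},\qquad
\kappa_{ab}:=\frac{w(e_b)\,w(d_a)}{\mu_{ab}},
\]
so that $w(e_b)(\pi_a-b)=(-1)^b\kappa_{ab}$. The contribution of the square to
$w(e_b)\nabla LF(e_b)$ is therefore
$(-1)^b(\kappa_{1b}\,g(d_1)-\kappa_{0b}\,g(d_0))$. Because $g$ is a gradient,
$g(d_1)-g(d_0)=g(e_1)-g(e_0)$. So for any number $\omega$, the contribution equals
\begin{equation}\label{square}
\omega\big(g(e_{1-b})-g(e_b)\big)+\sum_{a=0}^1\nu_{ab}\,g(d_a),\qquad
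\nu_{ab}:=(-1)^{a+b}(\omega-\kappa_{ab}).
\end{equation}
The definition of $\kappa_{ab}$ is symmetric in the two directions. Hence the
contribution to $w(d_a)\nabla LF(d_a)$ is
$\omega(g(d_{1-a})-g(d_a))+\sum_b\nu_{ab}\,g(e_b)$, with the same coefficients.

We now choose $\omega$. Note that
\begin{equation}\label{kappadiff}
\kappa_{1b}-\kappa_{0b}=(-1)^bw(e_b)(\pi_1-\pi_0),
\end{equation}
and that $\pi_1-\pi_0$ has the sign of $\mu_{00}\mu_{11}-\mu_{01}\mu_{10}$. Suppose
that this is non-negative. Then \eqref{kappadiff} gives $\kappa_{10}\ge\kappa_{00}$
and $\kappa_{01}\ge\kappa_{11}$. Exchanging the two directions gives
$\kappa_{01}\ge\kappa_{00}$ and $\kappa_{10}\ge\kappa_{11}$. So we can choose
$\omega>0$ with
\[
\max(\kappa_{00},\kappa_{11})\le\omega\le\min(\kappa_{01},\kappa_{10}),
\]
and then all four $\nu_{ab}$ are non-negative. In the opposite case the four
inequalities are reversed, and we can make all four $\nu_{ab}$ non-positive. In
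both cases,
\[
|\nu_{0b}|+|\nu_{1b}|=|\kappa_{1b}-\kappa_{0b}|
=w(e_b)|\pi_1-\pi_0|\le w(e_b)\,a_{ji},
\]
and similarly $|\nu_{a0}|+|\nu_{a1}|\le w(d_a)\,a_{ij}$.

Make this choice in every square. If $e,e'$ are opposite edges of a square, let
$J(e,e'):=\omega/w(e)$, and choose the diagonal of $J$ so that the rows sum to
zero. For adjacent edges of a square, let $N(e_b,d_a):=\nu_{ab}/w(e_b)$ and
$N(d_a,e_b):=\nu_{ab}/w(d_a)$. All other entries are zero. Both matrices are
self-adjoint on $\ell^2(w)$, and the four claims follow from \eqref{square} and the
choice of $\omega$.
\end{proof}

\begin{lemma}\label{lemgrad}
Under either assumption of Theorem \ref{thmEnflo}, for every $S\subset[n]$,
\[
\sum_{j\in S}\E\|G_S(X)-G_S(X^{(j)})\|^p
\le\lambda^{-p}\sum_{j\in S}\E\|F(X)-F(X^{(j)})\|^p.
\]
\end{lemma}

\begin{proof}
Conditioning on the coordinates outside $S$ preserves both assumptions, and does
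not decrease $\lambda$. We may therefore suppose that $S=[n]$. By Lemma
\ref{lemedge}, $\nabla P_tF=e^{t(J-I+N)}\nabla F$. Let
\[
Q_t:=e^{t(J-I+|N|)},
\]
with absolute values taken entrywise. This matrix is non-negative, and self-adjoint
on $\ell^2(w)$. Adding a multiple of $I$ to make $J-I$ non-negative, and comparing
power series, we see that
\[
\|\nabla P_tF(e)\|\le\sum_{e'}Q_t(e,e')\,\|\nabla F(e')\|.
\]
By \eqref{Green}, \eqref{edgeform} and Minkowski's inequality, it remains to show
that $Q_t$ has norm at most $e^{-\lambda t}$ on $\ell^p(w)$.

Under the first assumption, $(J-I+|N|)\one\le-\lambda\one$, so
$Q_t\one\le e^{-\lambda t}\one$. This is the required bound on $\ell^\infty$. By
self-adjointness it holds on $\ell^1(w)$, and by interpolation on $\ell^p(w)$.

Under the second assumption $|N|=N$. The function $\varphi(x)=\sum_ix_i$ has
$\nabla\varphi=\one$, so $Q_t\one=\nabla P_t\varphi$. The spectral gap of $L$ is at
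least $\lambda$, and hence
\[
\|Q_t\one\|^2_{\ell^2(w)}=-\E(P_t\varphi\cdot LP_t\varphi)
\le-e^{-2\lambda t}\,\E(\varphi L\varphi).
\]
For any real function $g$ on the edges, $|Q_tg|\le\|g\|_\infty Q_t\one$, and so
$Q_tg=O(e^{-\lambda t})$ as $t\to\infty$. Applying this to the eigenvectors of
$J-I+N$ shows that all of its eigenvalues are at most $-\lambda$. Since it is
self-adjoint, $Q_t$ has norm at most $e^{-\lambda t}$ on $\ell^2(w)$.
\end{proof}

The last argument is related to the known fact that the slowest mode of a monotone
dynamics can be taken to be increasing (see \cite{Nacu}).

\subsection{Weighted Rademacher sums}
\begin{lemma}\label{lemweights}
Let $S\subset[n]$, and let $v_j\in b_jK$ for $j\in S$, where $b_j\ge0$. Then
\[
\E\Big\|\sum_{j\in S}\eps_jv_j\Big\|
\le2\sqrt2\,r_n(K)\Big(\frac1n\sum_{j\in S}b_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that every $b_j$ is positive. Put $s^2:=\frac1n\sum_{j\in S}b_j^2$
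and $k_j:=\lceil b_j^2/s^2\rceil$, so that $\sum_jk_j\le2n$. Let the $\zeta_j$ be
independent, with $\zeta_j$ a sum of $k_j$ independent signs. Realise $\eps_j$ as
the sign of $\zeta_j$, breaking ties by a fair coin. Then
$\E(\zeta_j|\eps_j)=\eps_j\E|\zeta_j|$. By Khintchine's inequality with its optimal
constant \cite{Szarek}, $\E|\zeta_j|\ge\sqrt{k_j/2}\ge b_j/(\sqrt2s)$. So
$u_j:=v_j/\E|\zeta_j|$ lies in $\sqrt2sK$, and Jensen's inequality gives
\[
\E\Big\|\sum_j\eps_jv_j\Big\|\le\E\Big\|\sum_j\zeta_ju_j\Big\|
\le\sqrt2s\,r_{2n}(K)\le2\sqrt2s\,r_n(K).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{SecProofs}
We begin with Theorem \ref{thmsym}. We then show how it gives Enflo's inequality
for independent variables, where no estimate on the dynamics is needed, before
turning to the dependent case.

\begin{proof}[Proof of Theorem \ref{thmsym}]
Let $(\eps_j^{l})_{j\in[n],\,l\ge0}$ be independent signs, independent of $X$.
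Define nested random sets by
\[
S_0:=[n],\qquad S_{l+1}:=\{j\in S_l:\eps^l_j=-1\}.
\]
Each $S_l$ has the law stated in the theorem, and is independent of
$(\eps^l_j)_{j\in[n]}$. Almost surely $S_l$ is empty for large $l$, so
\begin{equation}\label{telescope}
F-\E F(X)=\sum_{l\ge0}\big(E_{S_{l+1}}F-E_{S_l}F\big).
\end{equation}
Fix all the signs, and write $S=S_l$ and $T=S_{l+1}$. Since $T\subset S$, we have
$E_TE_S=E_S$. Applying $E_T$ to \eqref{Poisson} therefore gives
\[
E_TF-E_SF=\sum_{j\in S}E_TD_jG_S.
\]
If $j\in T$, then $E_TE_j=E_T$, so the $j$th term vanishes and we are free to change
its sign. These are exactly the indices with $\eps_j^l=-1$. Consequently
\begin{equation}\label{keyid}
E_TF-E_SF=E_T\Big(\sum_{j\in S}\eps_j^l\,D_jG_S\Big).
\end{equation}
By Jensen's inequality, $E_T$ is a contraction on $L^p(\mu;\BB)$. Averaging over the
signs, the $l$th term of \eqref{telescope} has $L^p$ norm at most
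$\|\sum_{j\in S_l}\eps^l_jD_jG_{S_l}(X)\|_{L^p}$. Minkowski's inequality completes
the proof.
\end{proof}

We will use the theorem in the following form.

\begin{lemma}\label{lemtype}
Let $1\le p\le2$ and $\gamma\in\R_+^n$. Suppose that
$\sum_{j\in S}\E\|D_jG_S(X)\|^p\le\sum_{j\in S}\gamma_j^p$ for every $S\subset[n]$.
Then $\|F(X)-\E F(X)\|_{L^p}\le4T_p\|\gamma\|_p$.
\end{lemma}

\begin{proof}
Conditionally on $X$ and $S_l$, the signs in \eqref{symeq} are independent and
uniform. So the $p$th power of the $l$th term is at most
$T_p^p\,\E\sum_{j\in S_l}\gamma_j^p=T_p^p2^{-l}\|\gamma\|_p^p$. It remains to note
that $\sum_{l\ge0}2^{-l/p}\le2+\sqrt2<4$.
\end{proof}

\subsection{Independent case}
If the coordinates are independent, then the projections $E_j$ commute, and
$D_jP^S_t=e^{-t}P_t^{S\setminus\{j\}}D_j$ for $j\in S$. By \eqref{Green},
$\|D_jG_S(X)\|_{L^p}\le\|D_jF(X)\|_{L^p}$. Lemma \ref{lemtype} with
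$\gamma_j=\|D_jF(X)\|_{L^p}$ now gives Enflo's inequality. The commutation relation
is the only place where independence was used, and the estimates of Section
\ref{SecLemmas} replace it.

\subsection{Dependent case}
\begin{proof}[Proof of Theorem \ref{thmEnflo}]
Since $D_jG_S(X)=\E(G_S(X)-G_S(X^{(j)})\,|\,X)$, Jensen's inequality and Lemma
\ref{lemgrad} show that the hypothesis of Lemma \ref{lemtype} holds with
$\gamma_j=\lambda^{-1}\|F(X)-F(X^{(j)})\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbd}]
By Lemma \ref{lemDob}, $D_jG_S(x)\in b_jK$ for $j\in S$. Part 2 follows from Lemma
\ref{lemtype} with $\gamma=b$. For Part 1, take $p=1$ in Theorem \ref{thmsym}, and
apply Lemma \ref{lemweights} conditionally on $X$ and $S_l$. Since
$\E(\sum_{j\in S_l}b_j^2)^{1/2}\le2^{-l/2}\|b\|_2$, we obtain
\[
\E\|F(X)-\E F(X)\|\le2\sqrt2\,(2+\sqrt2)\,\frac{\|b\|_2\,r_n(K)}{\sqrt n},
\]
and the constant is less than $10$.
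\end{proof}

\subsection{Empirical processes}
\begin{proof}[Proof of Theorem \ref{thmemp}]
By monotone convergence, and the monotonicity noted after the theorem, we may assume
that $\F$ is finite. Let $\BB=\R^{\F}$ with the supremum norm, let
$v(y):=(f(y))_{f\in\F}$, and put $F(x):=\sum_jv(x_j)$. Then $Z=\E\|F(X)-\E F(X)\|$.
Let $K$ be the closed convex hull of the vectors $\pm v(y)$, $y\in\X$. The function
$F$ has $K$-differences bounded by $2\cdot\one$. Moreover $r_n(K)=R^*$, because
$\E\|\sum_j\eps_jv_j\|$ is continuous, convex and even in each $v_j$.

Let $q:=(1-\alpha)/2$, let $\theta_1,\ldots,\theta_n$ be independent Bernoulli
variables with mean $q$, and let $T:=\{j:\theta_j=0\}$. Using the versions of $E_T$
from Lemma \ref{lemDob}, define
\[
\Phi H:=\E_\theta(E_TH).
\]
The operator $\Phi$ preserves expectations, and is a contraction on $L^1(\mu;\BB)$.
We estimate separately its first step and its iterates.

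The function $\sum_j\theta_jv(x_j)$ does not depend on the coordinates in $T$, so it
is fixed by $E_T$. Therefore
\[
q\,(F-\Phi F)=\E_\theta E_T\Big(\sum_{j=1}^n(\theta_j-q)\,v(x_j)\Big).
\]
The variable $\theta_j-q$ is centred and lies in $[-1,1]$, so it is the conditional
expectation of a uniform sign given $\theta_j$. Two applications of Jensen's
inequality give $\E\|F(X)-\Phi F(X)\|\le R/q$. Since
$F-\Phi^kF=\sum_{l<k}\Phi^l(F-\Phi F)$, it follows that for every $k\ge0$,
\begin{equation}\label{ksteps}
Z\le\frac{kR}{q}+\E\|\Phi^kF(X)-\E F(X)\|.
\end{equation}

Each index lies outside $T$ with probability $q$. By Part 1 of Lemma \ref{lemDob},
if $H$ has $K$-differences bounded by $c$, then $\Phi H$ has $K$-differences bounded
by $q\Gamma^\top c$. Let $r'$ be the conjugate exponent of $r$. Then
$\|\Gamma^\top\|_{r'}=\|\Gamma\|_r\le1/(1-\alpha)$, so $\Phi^kF$ has $K$-differences
bounded by a vector $c^{(k)}$ with
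\[
\|c^{(k)}\|_{r'}\le2^{1-k}n^{1/r'}.
\]
If $r\le2$, then $r'\ge2$, and H\"older's inequality gives
$\|\Gamma^\top c^{(k)}\|_2\le2^{1-k}\sqrt n/(1-\alpha)$. By Theorem \ref{thmbd}, the
last term of \eqref{ksteps} is at most $20\cdot2^{-k}R^*/(1-\alpha)$. For general
$r$, we bound it by the diameter of the range of $\Phi^kF$, which is at most
\[
\|c^{(k)}\|_1\sup_{f\in\F}\|f\|_\infty\le2^{1-k}n\sup_{f\in\F}\|f\|_\infty.
\]
In both cases,
\[
Z\le\frac{2}{1-\alpha}\big(kR+10\cdot2^{-k}W\big).
\]
Taking $k=0$ proves Part 1. Taking $k=\lceil\log_2(10W/R)\rceil$, or letting
$k\to\infty$ if $R=0$, proves Part 2.
\end{proof}

\subsubsection*{Discussion}
In \cite{Cth} and \cite{Paulin}, Stein's identity is combined with the chain rule
for the exponential function, and in \cite{PMT} with a trace inequality. Identity
\eqref{keyid} uses no calculus on the target space, which is why it applies to
every norm. The price is that it controls only a conditional expectation of $F$, and
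the nested sets $S_l$ are needed to recover the rest. Several refinements remain
open. We do not know whether the logarithm in \eqref{logeq} can be removed, nor
whether Part 1 of Theorem \ref{thmemp} holds under $\|A\|_\infty<1$ alone. In
\eqref{Enfloeq}, the scalar case suggests $\lambda^{-1/2}$ in place of
$\lambda^{-1}$. Finally, Lemma \ref{lemedge} uses that the spins take two values,
and for larger alphabets we have proved only the bounded differences form of
Enflo's inequality.

\end{document}
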